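\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}_\psi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Elastic flow with obstacles]{The elastic flow with obstacles:\\ Convergence without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-gradient flow of the elastic energy of pinned graphs above a Lipschitz obstacle, without smallness or symmetry assumptions. The flow exists globally among graphs that may have vertical parts. Every such flow stays bounded and subconverges strongly to critical points, whose shape we describe. Although these form continuous families, the whole flow converges for every cone obstacle, every tall unimodal obstacle, almost every polygonal obstacle and a residual set of Lipschitz obstacles.
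\end{abstract}
\maketitle

\section{Introduction}

The bending energy $\int\kappa^2\dd s$ of the graph of $u:(0,1)\to\R$ is
\[
\E(u)=\int_0^1\frac{u''^2}{(1+u'^2)^{5/2}}\dd x=\int_0^1[G(u')']^2\dd x,\qquad G(p):=\int_0^p\frac{\mathrm{d}s}{(1+s^2)^{5/4}}.
\]
We put $c:=G(\infty)$ and $c_0:=2c\approx2.396$. An obstacle $\psi$ determines the admissible set
\[
C_\psi:=\{u\in W^{2,2}(0,1)\cap W_0^{1,2}(0,1):u\ge\psi\}.
\]
Minimizers in $C_\psi$ exist for low obstacles \cite{DD}, but not for high cones \cite{Mu19,Miura,Y21}. The corresponding evolution is given by the flow variational inequality
\begin{equation}\label{fvi}
(\dot u(t),z-u(t))_{L^2}+D\E(u(t))(z-u(t))\ge0\qquad\forall z\in C_\psi .
\end{equation}

M\"uller \cite[Theorems 2.6, 2.11]{Mu21} proved that \eqref{fvi} has a global solution if $\E(u_0)<c_0^2/4$. This solution subconverges to critical points in $C^1$, and in $W^{2,2}$ if a small set of times is discarded. He obtained full convergence for symmetric cones and symmetric data with $\E(u_0)<G(2)^2$ \cite[Theorem 2.12]{Mu21}; see also \cite{Y21}. Okabe and Yoshizawa \cite{OY} constructed the flow independently and proved its uniqueness. A recent survey is \cite{Y25}. The long-time results in these works rest on an energy bound that keeps the slope bounded.

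In this article we treat the long-time behavior at arbitrary energy. The graph must then be allowed to have vertical parts, and two difficulties appear. First, the energy does not control the height, so a trajectory might escape to infinity. Second, arches of rectangular elasticae with arbitrary widths, joined by vertical segments, are stationary. The energy is not constant on these families, so there is no \L ojasiewicz inequality.

We use a scaling argument instead. Moving a vertical flank sideways by $d$ costs about $d^{5/6}$ in $L^2$. We sample the trajectory so that a step with dissipation $m$ has $L^2$-length of order at most $m^{5/6}$. The displacements of the flanks are then summable. Moreover, almost no force passes through a flank, and this controls the mean height between two flanks.

Our class of graphs is essentially the relaxed class of Dal Maso, Fonseca, Leoni and Morini \cite{DFLM}; compare the pseudographs of \cite{Mu19}. The substitution $G(u')'$ goes back to Euler and is used in \cite{DG,DD,Mu21}. Near a vertical point the flow resembles the Hele-Shaw thin-film equation in Lagrangian coordinates. For that equation with pressure boundary conditions, convergence to a pinched steady state was studied in \cite{CENV}.

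\section{Main Results}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$.

\begin{ass}[The obstacle]\label{ass}
The function $\psi$ is $\Lambda$-Lipschitz on $[0,1]$ for some $\Lambda\ge1$, and $\psi(0),\psi(1)<0<\max\psi$.
\end{ass}

Functions $u\in BV(0,1)$ are extended by zero. Thus $Du$ is a measure on $[0,1]$ which records jumps at the ends.

\begin{definition}[Generalized graphs]
The class $\RR$ consists of all $u\in BV(0,1)$ with $u\ge\psi$ for which there is $v\in W^{1,2}(0,1)$, $|v|\le c$, such that for all $p\in\R$
\begin{equation}\label{rel}
Du\ge p\dd x\ \text{ on }\{v>G(p)\},\qquad Du\le p\dd x\ \text{ on }\{v<G(p)\}.
\end{equation}
We call $v$ the \emph{profile} and $Z:=\{|v|=c\}\subset[0,1]$ the set of \emph{vertical points}. We put $\E(u):=\|v'\|^2$ and $\Gamma(u):=\{x\notin Z:u(x)=\psi(x)\}$.
\end{definition}

By \eqref{rel}, $Z$ is a null set. Off $Z$, the function $u$ is $C^1$, satisfies $v=G(u')$ and takes the boundary value $0$. So $u\in C_\psi$ exactly if $Z=\emptyset$. On $\Gamma(u)$ we have $|u'|\le\Lambda$.

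\begin{definition}[Velocities and critical points]
We call $f\in L^2(0,1)$ a \emph{velocity} of $u\in\RR$ if there is a \emph{force} $F\in BV(0,1)$ such that
\begin{itemize}
\item[(V1)] $\mu:=f+F'$ is a nonnegative measure supported in $\Gamma(u)$;
\item[(V2)] $2G'(u')v''=F$ on $(0,1)\setminus Z$, and $v'=0$ on $\{0,1\}\setminus Z$;
\item[(V3)] $F=0$ on $Z$.
\end{itemize}
A \emph{critical point} is an element of $\RR$ with velocity $0$.
\end{definition}

Note that $F$ is continuous near $Z$ by (V1), and is determined by $u$ through (V2).

\begin{definition}[Weak flow]
A \emph{weak flow} starting at $u_0$ is a locally absolutely continuous curve $u:[0,\infty)\to L^2(0,1)$ with values in $\RR$ and $u(0)=u_0$ such that
\begin{itemize}
\item $\int_0^\infty\|\dot u\|^2\dd t<\infty$, and $\dot u(t)$ is a velocity of $u(t)$ for a.e.\ $t$;
\item $\E\circ u$ agrees a.e.\ with a nonincreasing function $\phi\le\E(u_0)$.
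\end{itemize}
\end{definition}

If $u(t)\in C_\psi$, the velocity condition is equivalent to \eqref{fvi}, by Lemma \ref{force}. Since $\|v\|_\infty^2\le\E(u)$, weak flows with $\E(u_0)<c_0^2/4$ are exactly the flows of \cite{Mu21}.

\begin{theorem}[Existence]\label{exist}
For every $u_0\in C_\psi$ there is a weak flow starting at $u_0$ with
\begin{equation}\label{edi}
\E(u(T))+\frac12\int_0^T\|\dot u\|^2\dd t\le\E(u_0)\qquad\forall T>0.
\end{equation}
\end{theorem}

An \emph{arch} is an interval on which $v$ is affine and runs from $\pm c$ to $\mp c$. The graph over it is half a period of a rectangular elastica.

\begin{prop}[Shape of critical points]\label{shape}
Let $u$ be a critical point. If $Z=\emptyset$, then $u''<0$ on $(0,1)$ and $\mu\ne0$. Otherwise $Z$ is finite and consecutive points of $Z$ bound arches. If $\min Z>0$, then $u''<0$ and $\mu\ne0$ on the \emph{left arc} $(0,\min Z)$. If $\max Z<1$, the same holds on the \emph{right arc} $(\max Z,1)$.
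\end{prop}

We say that $u_n\to u$ \emph{strongly} if $u_n\to u$ in $L^2$ and the profiles converge in $W^{1,2}$. For $u\in C_\psi$ this means that $u_n\in C_\psi$ for large $n$ and $u_n\to u$ in $W^{2,2}$.

\begin{theorem}[Boundedness and subconvergence]\label{sub}
Every weak flow is bounded in $BV(0,1)$, uniformly in time. Every sequence of times tending to infinity has a subsequence along which the flow converges strongly to a critical point of energy $\lim_{t\to\infty}\phi(t)$.
\end{theorem}

\begin{remark}
This also covers the continuous obstacles of \cite[Theorem 2.11]{Mu21}. The slopes there are bounded, so $\psi$ may be replaced by $\sup_y(\psi(y)-\Lambda|\cdot-y|)$ with $\Lambda$ large.
\end{remark}

\begin{definition}[Break points and rigid obstacles]
A vertical point $x$ of a critical point is a \emph{break point} if $Du(\{x\})\ne0$, or if $0<x<1$ and $|v'(x-)|\ne|v'(x+)|$. The obstacle is \emph{rigid} if the profile is constant on every compact connected set $\Sigma\subset L^2$ of critical points with bounded energy whose break points lie in one finite set.
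\end{definition}

Rigidity does not make critical points isolated: the positions of break points and the heights between them can still vary.

\begin{theorem}[Convergence]\label{conv}
If $\psi$ is rigid, then every weak flow converges strongly to a critical point. The following obstacles are rigid:
\begin{itemize}
\item[(a)] every cone, that is, every polygon with one interior vertex;
\item[(b)] every unimodal $\psi$ (first nondecreasing, then nonincreasing) with $\max\psi\ge4/c_0$;
\item[(c)] polygons with any given number of interior vertices, for Lebesgue almost every position of these vertices;
\item[(d)] for each $\Lambda$, a dense $G_\delta$ subset, in the uniform topology, of the obstacles satisfying Assumption \ref{ass}.
\end{itemize}
\end{theorem}

We do not know whether rigidity can be dropped. Our last result shows that limits with vertical segments occur for every obstacle. It also replaces the threshold $G(\sqrt{2/3})^2$ in \cite[Proposition 2.7]{Mu21} by the optimal one.

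\begin{prop}[Coincidence]\label{touch}
\emph{(a)} If $\E(u_0)<c_0^2$, every weak flow has $\Gamma(u(t))\ne\emptyset$ for some arbitrarily large $t$.

\emph{(b)} There are $\theta,L>0$ with the following property. If $\E(u_0)\le c_0^2+\theta$ and $\max u_0\ge3L$, then a weak flow satisfying \eqref{edi} never touches $\psi$. It converges to $h+\int_0^xG^{-1}(c-c_0s)\dd s$ for some $h>0$. Such $u_0\in C_\psi$ exist for every $\theta>0$.
\end{prop}

\section{Preliminaries}

We fix $E_0$ and consider only functions of energy at most $E_0$. Unless stated otherwise, constants $C$ depend only on $E_0$, $\Lambda$ and a lower bound for $|\psi(0)|,|\psi(1)|$. We write $A\asymp B$ for $C^{-1}B\le A\le CB$. Objects attached to $u_n$ or $\tilde u$ carry the same decoration. Put
\[
w:=c-|v|,\qquad 3w_0:=c-G(\Lambda).
\]
Then $w\ge3w_0$ on $\Gamma(u)$, and
\begin{equation}\label{asy}
|u'|\asymp w^{-2/3},\qquad G'(u')\asymp w^{5/3}\qquad\text{on }\{0<w\le3w_0\}.
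\end{equation}
We will use that, for $\sigma\ge0$,
\begin{equation}\label{lin}
Dg\ge\sigma\dd x\text{ on an interval of length }\ell\quad\Longrightarrow\quad\|g\|^2\ge\sigma^2\ell^3/12.
\end{equation}

\subsection{Basic properties of the energy}

\begin{lemma}[Elementary bounds]\label{basic}
Let $u,\tilde u\in\RR$. Then $v$ has a zero, and
\begin{itemize}
\item[(a)] $\|u\|_\infty+|Du|([0,1])\le C(1+\|u\|)$ and $\sup\tilde u\ge\sup u-C(1+\|u-\tilde u\|)$;
\item[(b)] $\|v-\tilde v\|_\infty\le C\|u-\tilde u\|^{1/4}$;
\item[(c)] $|u(x)-\tilde u(x)|\le C\|u-\tilde u\|^{2/3}$ if $w(x),\tilde w(x)\ge w_0/4$ and $\|u-\tilde u\|\le1$;
\item[(d)] $\Gamma(u)$ has distance at least $1/C$ from $\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A zero exists because $Du([0,1])=0$. We have $|v(x)-v(y)|^2\le E_0|x-y|$. Hence $u$ is $C$-Lipschitz within distance $1/C$ of any point where $w\ge w_0/4$. This gives (c), and it gives (d) because $\psi(0),\psi(1)<0$.

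On each component of $\{v\ne0\}$ the function $u$ is monotone. So its nonzero extreme values are taken at zeros of $v$, near which $u$ is $C$-Lipschitz. At most $C$ components meet $\{w<w_0\}$. This proves (a).

If $v(x)-\tilde v(x)=3\sigma>0$, then $\tilde v<s<s+\sigma<v$ on an interval of length $\sigma^2/C$, where $s=\tilde v(x)+\sigma$. There $D(u-\tilde u)\ge\sigma\dd x$, since $(G^{-1})'\ge1$. Now \eqref{lin} yields (b).
\end{proof}

For $0<\eta\le1$ and $u\in C_\psi$ put $G_\eta(p):=G(p)+\eta p$ and $\E_\eta(u):=\|G_\eta(u')'\|^2\ge\E(u)$. An \emph{$\eta$-velocity} is defined by (V1) and (V2), with $G_\eta$ in place of $G$, $v=G_\eta(u')$ and $Z=\emptyset$. The value $\eta=0$ refers to the original notions on $\RR$.

\begin{lemma}[The force]\label{force}
Let $0\le\eta\le1$.
\begin{itemize}
\item[(a)] A function $f$ is an $\eta$-velocity of $u\in C_\psi$ if and only if $(f,z-u)+D\E_\eta(u)(z-u)\ge0$ for all $z\in C_\psi$.
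\item[(b)] If $\E_\eta(u)\le E_0$ and $f$ is an $\eta$-velocity, then $\|F\|_\infty+\mu((0,1))\le C(1+\|f\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=G_\eta'(u')$.

(a) We have $D\E_\eta(u)\varphi=2\int v'(g\varphi')'$. By the Riesz theorem, the inequality is equivalent to $(f,\varphi)+D\E_\eta(u)\varphi=\int\varphi\dd\mu$ for all $\varphi\in W^{2,2}\cap W_0^{1,2}$, with $\mu\ge0$ supported in $\Gamma(u)$. Here $\varphi'$ is any $W^{1,2}$-function of mean zero. So the identity says that some primitive $F$ of $\mu-f$ satisfies $2\int v'(g\chi)'=-\int F\chi$ for all $\chi\in W^{1,2}$. As $g\chi$ is arbitrary in $W^{1,2}$, this is (V2).

(b) By Lemma \ref{basic}(d), $F'=-f$ on $J=[0,1/C]$. If $J$ meets $Z$, then $|F|\le\|f\|$ on $J$. Otherwise test (V2) with a fixed $\chi\in C_c^\infty(0,1/C)$ of integral one. Since $|G''|\le\frac54G'$, we have $|g'|\le\frac54|v'|$, and so $|\int F\chi|\le C$. In both cases $|F(0)|\le C+\|f\|$. The same holds at $1$, and (V1) gives the claim.
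\end{proof}

\subsection{Compactness}

\begin{lemma}[Passing to the limit]\label{cpt}
Let $0\le\eta_n\to0$ and $\E_{\eta_n}(u_n)\le E_0$, and let $v_n=G_{\eta_n}(u_n')\to v$ uniformly. The following holds along a subsequence.
\begin{itemize}
\item[(a)] If $\|u_n\|$ is bounded, then $u_n\to u$ in $L^2$, where $u\in\RR$ has profile $v$. Limits of points $x_n\in\Gamma(u_n)$ lie in $\Gamma(u)$.
\item[(b)] Suppose that $|v|\le c$ and that $u_n$ has $\eta_n$-velocities $f_n\rightharpoonup f$. Then $v_n\to v$ in $C^1_{\rm loc}([0,1]\setminus Z)$, and $F_n\to F$ in $L^1$ and locally uniformly on $O:=\{w<3w_0\}$. We have $f+F'\ge0$, with equality on $O$. Condition \emph{(V2)} holds with $G^{-1}(v)$ for $u'$, and $F=0$ on the boundary $\partial Z$ of $Z$ relative to $[0,1]$.
\item[(c)] If both apply, then $f$ is a velocity of $u$ and $\E_{\eta_n}(u_n)\to\E(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
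(a) The $u_n$ are bounded in $BV$, and \eqref{rel} passes to the limit. It forces $\{|v|\ge c\}$ to be a null set, so $|v|\le c$. Off $Z$ the convergence of $u_n$ is locally uniform, which gives the last claim.

(b) The $F_n$ are bounded in $BV$ by Lemma \ref{force}. On compact subsets of $O$ we have $F_n'=-f_n$ for large $n$. On compact sets disjoint from $Z$ the $v_n''$ are bounded. This proves everything except the claim about $\partial Z$.

Suppose that $x_0\in\partial Z$, say $v(x_0)=c$, and $F(x_0)\ne0$. In a fixed neighborhood of $x_0$ the $F_n$ have the sign of $F(x_0)$. By (V3) and (V2), the $v_n$ are all convex or all concave there, and so is $v$. If $x_0\in\{0,1\}$, this remains true after even reflection, since $v_n'(x_0)=0$.

A convex function with an interior maximum is constant, contrary to $x_0\in\partial Z$. If $v$ is concave, then near $x_0$ it is Lipschitz and $v''$ is a finite measure. But $v<c$ on one side of $x_0$, and there $|v''|$ is at least a positive multiple of $|x-x_0|^{-5/3}$, by (V2) and \eqref{asy}. This is a contradiction.

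(c) Now $Z=\partial Z$, so $f$ is a velocity. For small $\lambda>0$ let $\beta$ be the odd continuous function with $\beta=0$ on $[0,c-2\lambda]$, $\beta'=-1$ on $(c-2\lambda,c-\lambda)$, and $\beta(s)=s-c$ for $s\ge c-\lambda$. For $p\ge1$ we have $|G_\eta(p)-c|\le CpG_\eta'(p)$. Hence $|\beta(v_n)v_n''|\le C|u_n'F_n|$ for large $n$.

Integrate $\beta(v_n)v_n''$ by parts on the components of $[0,1]\setminus Z_n$. At $x_0\in Z_n$ the boundary term is the limit of $(w_n^2/2)'$, which vanishes because $w_n^2=o(|x-x_0|)$. We obtain
\[
\int_{\{|v_n|>c-\lambda\}}v_n'^2\le\int_{\{c-2\lambda<|v_n|<c-\lambda\}}v_n'^2+C\|u_n'\|_{L^1}\sup_{\{|v_n|\ge c-2\lambda\}}|F_n|.
\]
By (b) and (V3), the right side tends to zero as first $n\to\infty$ and then $\lambda\to0$. With the $C^1$-convergence off $Z$ this gives $\|v_n'\|\to\|v'\|$.
\end{proof}

The next lemma needs no bound on the height, so $Z$ may contain intervals.

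\begin{lemma}[Stationary limit profiles]\label{limit}
In Lemma \ref{cpt}(b) let $\eta_n=0$ and $f=0$. Let $O_0$ be a component of $O$ that meets $Z$. Then $F=0$ on $O_0$, and $Z\cap O_0$ is an interval $[z_1,z_2]$, possibly a point. If $z_1>0$, then to the left of $z_1$ the function $w$ is affine on $O_0$ and takes all values in $(0,3w_0)$. Its slope has modulus in $[3w_0,E_0/(3w_0)]$. The same holds to the right of $z_2$ if $z_2<1$.
\end{lemma}

\begin{proof}
Since $v$ has a zero, $O_0$ contains a point of $\partial Z$. As $F$ is constant on $O_0$, it vanishes there. So $w$ is affine and nonconstant on each component of $O_0\setminus Z$. Such a component cannot have both ends in $Z$, and by (V2) it cannot contain $0$ or $1$. Its length is at most $1$ and its energy is at most $E_0$, which bounds the slope.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
The force $F$ is nondecreasing. Let $Z=\emptyset$. Then $v'(0)=v'(1)=0$ and $u\not\equiv0$, so $F$ changes sign. Hence $\mu\ne0$ and $v'<0$ on $(0,1)$.

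If $Z\ne\emptyset$, then $F=0$ on $[\min Z,\max Z]$, so the gaps of $Z$ are arches. Each has energy at least $c_0^2$, and $Z$ is a null set, so $Z$ is finite. On a left arc we have $F\le0$ and $v'(0)=0$, and $v$ is not constant. Thus $F(0)<0$, which gives $v'<0$ and $\mu\ne0$. Right arcs are symmetric.
\end{proof}

\section{Existence Theory}

As in \cite{Mu21,OY} we use minimizing movements, here for a regularized energy.

\begin{proof}[Proof of Theorem \ref{exist}]
For $0<\tau\le1$ put $u^0=u_0$, and let $u^{j+1}$ minimize $\E_\tau(u)+\frac1{2\tau}\|u-u^j\|^2$ in $C_\psi$. The direct method applies because $\E_\tau(u)\ge\tau^2\|u''\|^2$. On $(j\tau,(j+1)\tau]$ put $u_\tau=u^{j+1}$ and $f_\tau=(u^{j+1}-u^j)/\tau$. By Lemma \ref{force}, $f_\tau(t)$ is a $\tau$-velocity of $u_\tau(t)$. By minimality, $\E_\tau\circ u_\tau$ is nonincreasing and
\[
\E_\tau(u_\tau(T))+\frac12\int_0^T\|f_\tau\|^2\dd t\le\E_\tau(u_0)\xrightarrow{\tau\to0}\E(u_0).
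\]
By Lemma \ref{basic} and the theorems of Arzel\`a--Ascoli and Helly, there is a sequence $\tau\to0$ with the following properties: $u_\tau\to u$ in $L^2$, locally uniformly in time; $f_\tau\rightharpoonup\dot u$; and $\E_\tau\circ u_\tau\to\phi$ pointwise. Lemma \ref{cpt}(a) and lower semicontinuity give $u(t)\in\RR$ and \eqref{edi}.

By Fatou's lemma, $\liminf\|f_\tau(t)\|$ is square integrable in $t$. So for a.e.\ $t$, Lemma \ref{cpt}(c) shows that $\E(u(t))=\phi(t)$ and that $u(t)$ has a force $F(t)$ satisfying (V2) and (V3). As $F(t)$ is determined by $u(t)$, we have $F_\tau(t)\to F(t)$ in $L^1$ along every subsequence on which $\|f_\tau(t)\|$ is bounded.

By Lemma \ref{force}(b), $\|F_\tau\|_\infty$ and $\|F\|_\infty$ are bounded in $L^2(0,T)$. The set of times with $\|f_\tau\|>R$ has measure at most $C/R^2$. Dominated convergence on its complement, followed by $R\to\infty$, gives $F_\tau\to F$ in $L^1((0,T)\times(0,1))$. Therefore $\dot u+\partial_xF\ge0$ in distributions. By Lemma \ref{cpt}(a), equality holds off the closed set $\{(t,x):x\in\Gamma(u(t))\}$. Slicing in time yields (V1) for a.e.\ $t$.
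\end{proof}

\section{Qualitative Behavior}

\subsection{Nearly vertical parts}

A \emph{wall} of $u$ is a component $W$ of $\{w<w_0\}\subset[0,1]$. Its \emph{core} is $W\cap\{w\le w_0/2\}$, and its \emph{height} is $h(W):=|Du|(W)$. Suppose that $u$ has velocity $f$. On $W\setminus Z$ we have $F'=-f$ and $u''F=2v'v''$. Hence the horizontal force $H$ satisfies
\begin{equation}\label{H}
H:=v'^2-u'F,\qquad H'=u'f.
\end{equation}
All statements about the left side of a wall have mirror images, which we use freely.

\begin{lemma}[Flanks]\label{wall}
There are $\delta_0\in(0,w_0/2)$ and $N_0\ge1$ with the following property. Let $W$ be a wall, let $\delta>0$, and suppose that
\begin{equation}\label{hyp}
\max\{N_0\|f\|^6,\ \min\nolimits_Ww\}\le\delta\le\delta_0 .
\end{equation}
Then the core of $W$ is an interval containing $W\cap\{0,1\}$, and the following holds.
\begin{itemize}
\item[(a)] Suppose $0\notin W$, and let $a$ be the first point of $W$ with $w=\delta$. There is $\xi<\inf W$ with $w(\xi)=2w_0$ such that
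\begin{equation}\label{flank}
w(x)\asymp\delta+a-x\ \text{ on }[\xi,a],\qquad|F(a)|\le C\delta^{2/3}.
\end{equation}
\item[(b)] If $\min_Ww=\delta$, then $\osc_WH\le C\|f\|\delta^{-1/6}$, and $|Du|(J)\le C|J|^{1/3}$ for all intervals $J\subset W$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $W\ne[0,1]$, we may assume $0\notin W$. Put $\xi_1=\inf W$.

\emph{Step 1: the entrance.} Apply Lemmas \ref{cpt}(b) and \ref{limit} to an arbitrary sequence of such walls with $\delta\to0$. This shows that for small $\delta_0$ the core is as claimed, and $w$ decreases from $2w_0$ to $w_0$ on some interval $[\xi,\xi_1]$. It also gives $2\lambda\le H(\xi_1)\le1/\lambda$, with $\lambda>0$ depending only on $w_0$ and $E_0$.

The energy bound gives $a-\xi_1\ge1/C$, so the estimate for $w$ holds on $[\xi,\xi_1]$. The obstacle plays no role on $W$, so we may change signs and assume $v>0$ there.

\emph{Step 2: the lower bound.} Put $\rho:=\int_v^cG^{-1}(s)^{-1/2}\dd s\asymp w^{4/3}$. Differentiating twice and using (V2), we find
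\[
\rho''=\frac{H}{2G'(u')\,(u')^{3/2}},\qquad G'(u')\,(u')^{3/2}\asymp\rho^{1/2}.
\]
Let $J\subset\overline W$ be a compact interval starting at $\xi_1$ on which $w\ge\delta$ and $H\ge\lambda$. Then $\rho''\ge C^{-1}\rho^{-1/2}$ on $J$. Let $x_0$ minimize $\rho$ on $J$. By convexity, $\rho\le\rho(x)$ between $x_0$ and $x$. Taylor's formula therefore gives $\rho(x)\ge C^{-1}\rho(x)^{-1/2}|x-x_0|^2$, that is,
\begin{equation}\label{low}
w(x)\ge C^{-1}(\delta+|x-x_0|)\qquad\text{on }J.
\end{equation}
By \eqref{asy} and \eqref{H},
\[
\osc_JH\le\|f\|\,\|u'\|_{L^2(J)}\le C\|f\|\delta^{-1/6}\le CN_0^{-1/6}\le\lambda/2
\]
if $N_0$ is large. By continuity, $H\ge\lambda$ then holds as long as $w\ge\delta$. Taking $J=\overline W$ proves (b). Taking $J=[\xi_1,a]$, for which $x_0=a$, proves the lower bound for $w$ in (a).

\emph{Step 3: the force.} From $u'F\ge-H$ we get $F(a)\ge-C\delta^{2/3}$. Suppose that $F(a)>\delta^{2/3}$. On $W$ we have $|F(x)-F(a)|\le\|f\||x-a|^{1/2}$, so $F>0$ on $W\cap[a,a+N_0^{1/3}\delta]$. Thus $v$ is convex there. Also $v'(a)\ge0$ and $v'(a)^2\ge H(a)\ge\lambda$. If $N_0^{1/3}\ge\lambda^{-1/2}$, this interval therefore contains a point where $v=c$, or it contains $1$ and $v'(1)>0$. This contradicts (V3) or (V2).

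Hence $|F(x)|\le C\delta^{2/3}+\delta^{1/6}(a-x)^{1/2}\le Cw(x)^{2/3}$ on $[\xi_1,a]$, by \eqref{low}. So $v'^2=H+u'F\le C$ there, which gives the upper bound for $w$.
\end{proof}

\begin{lemma}[Comparing flanks]\label{two}
There is $d_0>0$ with the following property. Let $u,W,\delta,a$ be as in Lemma \ref{wall}(a), let $\tilde u$ have velocity $\tilde f$, and suppose that
\[
d:=\delta+\|u-\tilde u\|^{6/5}+N_0\|\tilde f\|^6\le d_0 .
\]
Then $a$ lies in a wall $\tilde W\not\ni0$ of $\tilde u$, and $|\tilde F(a)|\le Cd^{2/3}$. If $\tilde W$ satisfies \eqref{hyp} with a level $\tilde\delta$, then its first point $\tilde a$ at this level satisfies $|a-\tilde a|\le C(d+\tilde\delta)$.
\end{lemma}

\begin{proof}
We claim that, for a constant $C_1\ge1$,
\begin{equation}\label{near}
\tilde w(y)\le C_1d\quad\text{for some }y\in[a-C_1d,a].
\end{equation}
Let $\ell=Ld$ with $L\ge1$. By \eqref{flank}, $|u'|\ge2\sigma\ell^{-2/3}$ on $[a-\ell,a]$ for a constant $\sigma>0$. Suppose $|\tilde v|\le G(\sigma\ell^{-2/3})$ throughout this interval. Then \eqref{lin} gives $d^{5/3}\ge\|u-\tilde u\|^2\ge\sigma^2\ell^{5/3}/12$, which is false for a large constant $L$. By \eqref{asy} this proves \eqref{near}.

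For small $d_0$ we have $\|v-\tilde v\|_\infty<w_0/2$. So $[y,a]$ lies in a wall $\tilde W$, and $\tilde W$ lies to the right of $\xi$. Apply Lemma \ref{wall} to $\tilde W$ at the level $C_1d$. Its first point $a'\le y$ at this level satisfies $|\tilde F(a')|\le Cd^{2/3}$.

Now use \eqref{near} with $u$ and $\tilde u$ exchanged. It gives $y'\in\tilde W$ with $y'\le a'$ and $w(y')\le Cd$. The lower bound in \eqref{flank} yields $a-a'\le a-y'\le Cd$. Hence
\[
|\tilde F(a)|\le Cd^{2/3}+\|\tilde f\|(Cd)^{1/2}\le Cd^{2/3}.
\]
Finally, $|a'-\tilde a|\le C(d+\tilde\delta)$ follows from \eqref{flank} for $\tilde W$ at the smaller of the two levels.
\end{proof}

\subsection{Sampling the flow}

Let $u$ be a weak flow. By Lemma \ref{cpt}(a), $\E$ is lower semicontinuous on $L^2$, so $\E(u(t))\le\phi(t)$ for every $t$.

\begin{lemma}[Sampling times]\label{sample}
Given $\theta>0$, there are increasing times $t_k\to\infty$ and numbers $m_k>0$ with $\sum m_k=\theta+\int_0^\infty\|\dot u\|^2\dd t$ and the following properties. The function $u_k:=u(t_k)$ has energy $\phi(t_k)$ and a velocity $f_k$ with $\|f_k\|^6\le m_k$. With $M_k:=m_k+m_{k+1}$,
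\[
t_{k+1}-t_k\le2M_k^{2/3},\qquad\|u(t)-u_k\|\le2M_k^{5/6}\quad\text{for }t_k\le t\le t_{k+1}.
\]
\end{lemma}

\begin{proof}
Put $s_0=0$. Let $s_{k+1}$ be the first $s>s_k$ with
\[
\int_{s_k}^s(\|\dot u\|^2+\theta e^{-t})\dd t=(s-s_k)^{3/2},
\]
and let $m_k$ be the common value. Such an $s$ exists, since the left side is larger for $s$ near $s_k$ and is bounded. As $(s_{k+1}-s_k)^{1/2}\ge\theta e^{-s_{k+1}}$, we have $s_k\to\infty$.

The interval $(s_k,s_{k+1})$ has length $m_k^{2/3}$, and the mean of $\|\dot u\|^2$ on it is less than $m_k^{1/3}$. So it contains a suitable $t_k$, and the integral of $\|\dot u\|$ over it is at most $m_k^{5/6}$.
\end{proof}

Fix $N\ge N_0$ and consider indices $k$ for which $M_k$ is small, depending on $N$. We use the following terms.
\begin{itemize}
\item A wall $W$ of $u_k$ is \emph{closed} if $\min_Ww_k\le Nm_k$. Then Lemma \ref{wall} applies with $\delta=Nm_k$.
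\item Its \emph{left foot} is its first point at this level, defined if $0\notin W$. Its \emph{right foot} is the last such point, defined if $1\notin W$.
\item Its \emph{successor} $W^+$ is the wall of $u_{k+1}$ containing the core of $W$. It exists by Lemma \ref{basic}(b).
\item A \emph{block} is an interval $[b,a]$ from the right foot of a closed wall to the left foot of a later closed wall. We call $k$ a \emph{contact step} for this block if $\Gamma(u(t))$ meets it for some $t\in[t_k,t_{k+1}]$.
\end{itemize}
At a contact step, Lemma \ref{basic}(b),(c) give $x\in[b,a]$ with
\begin{equation}\label{contact}
w_k(x)\ge2w_0,\qquad u_k(x)\le\psi(x)+CM_k^{1/2}.
\end{equation}

\begin{lemma}[One step]\label{step}
Let $R>0$. For small $M_k$ the following holds, with $C$ depending also on $N$ and $R$.
\begin{itemize}
\item[(a)] Distinct closed walls have distinct successors, and $h(W^+)\ge h(W)-C$.
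\item[(b)] If $W$ and $W^+$ are closed, each foot of $W$ is within $CM_k$ of the corresponding foot of $W^+$.
\item[(c)] Let two closed walls have closed successors. Suppose that $u_k$ and $u_{k+1}$ have oscillation at most $R$ on the respective blocks, and let $y_k,y_{k+1}$ be their means there. Then
\[
-CM_k\le y_{k+1}-y_k\le CM_k^{5/6},
\]
and $y_{k+1}-y_k\le CM_k$ unless $k$ is a contact step.
\end{itemize}
\end{lemma}

\begin{proof}
Two closed walls are separated by a point with $w_k=2w_0$, so their successors differ. The variation of $u_k$ on $W$ outside the core is at most $C$. At the ends of the core other than $0$ and $1$, Lemma \ref{basic}(c) applies. This proves (a). Part (b) is Lemma \ref{two}.

For (c) let $[b,a]$ be the block of $u_k$. For a.e.\ $t\in[t_k,t_{k+1}]$ we have
\[
\Big|\int_b^a\dot u(t)\dd x-\mu_t([b,a])\Big|=|F(t,a+)-F(t,b-)|\le C\big(M_k^{2/3}+\|\dot u(t)\|^2\big).
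\]
This follows from Lemma \ref{two} if $N_0\|\dot u(t)\|^6\le d_0/2$, and from Lemma \ref{force}(b) otherwise. Integrating in time, we get $\int_b^a(u_{k+1}-u_k)\ge-CM_k$. If $k$ is not a contact step, we also get the upper bound $CM_k$. The upper bound $2M_k^{5/6}$ always holds.

Let $I$ be the intersection of the two blocks. It has length at least $1/C$, and by (b) it differs from each block by a set of measure at most $CM_k$. So the means of $u_k$ and $u_{k+1}$ on $I$ are $y_k+O(M_k)$ and $y_{k+1}+O(M_k)$. By Cauchy--Schwarz, $\int_{[b,a]\setminus I}|u_{k+1}-u_k|\le CM_k^{4/3}$. This proves (c).
\end{proof}

\section{Critical Points}

\subsection{Stability of break points}

\begin{lemma}[Break points close walls]\label{break}
Let $\zeta$ be a break point of a critical point $\bar u$. There are $r>0$ and $N\ge N_0$ with the following property. If $u$ has velocity $f$ and $\|u-\bar u\|+\|f\|\le r$, then $\zeta$ lies in the core of a wall $W$ of $u$ with $\min_Ww\le N\|f\|^6$. If $f=0$, then $W$ contains exactly one vertical point, and it is a break point.
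\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b), $\zeta$ lies in a core if $r$ is small. Suppose that $u_n\to\bar u$, $f_n\to0$ and $\delta_n:=\min_{W_n}w_n>n\|f_n\|^6$. Then $\delta_n\to0$, and $W_n$ contains a fixed neighborhood of $\zeta$. By Lemma \ref{wall}(b), $D\bar u$ has no atom at $\zeta$, and $\osc_{W_n}H_n\to0$. Near $\zeta$ we have $H_n\to\bar v'^2$ off $\zeta$, by Lemmas \ref{cpt} and \ref{limit}. So $\zeta$ is not a break point, a contradiction.

If $f=0$, Lemma \ref{limit} and Proposition \ref{shape} show that $W$ contains exactly one vertical point, and that $v$ is affine on each side of it. As $u\to\bar u$, this point tends to $\zeta$, the slopes of $v$ converge, and $u'$ converges in $L^1$ near $\zeta$. So the jump converges too, and the point is a break point for small $r$.
\end{proof}

\subsection{Rigid obstacles}\label{rigid}

We now prove assertions (a)--(d) of Theorem \ref{conv}. The profile depends continuously on $u$, and a countable connected metric space is a point. So $\psi$ is rigid if each set of break points belongs to at most countably many profiles.

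Cut a critical point at its break points. Within each piece all arches have the same width. A piece consisting only of arches therefore has countably many possible profiles. By Proposition \ref{shape}, the other pieces are of three types:
\begin{itemize}
\item[(I)] a left arc followed by $n\ge0$ arches, ending at a prescribed point $b$, or the mirror image of this;
\item[(II)] a left arc, $n\ge0$ arches and a right arc, filling $[0,1]$;
\item[(III)] a critical point in $C_\psi$.
\end{itemize}
On a left arc, or in case (III), put $\alpha:=u'(0)$ and define $K$ by $K(u'(x)):=v'(x)^2$. Then $K'(u')=F$, so $K$ is concave, and $K(\alpha)=0$. The point of the graph with slope $q$ is
\begin{equation}\label{z}
z(q)=\int_q^\alpha(1,p)\,G'(p)K(p)^{-1/2}\dd p .
\end{equation}

A strictly concave graph can touch a polygon only at vertices. For polygons, $K$ is thus piecewise affine with kinks $q_1>\dots>q_m$, $m\ge1$, and the $z(q_j)$ are distinct vertices. On a left arc, $K=P:=K(q_m)$ on $(-\infty,q_m]$, and the subsequent arches of the piece have width $c_0P^{-1/2}$.

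\begin{proof}[Proof of (a)]
Here $m=1$, and type (II) does not occur. The squared curvature is $K(p)/\sqrt{1+p^2}$. So the graph between the origin and the tip is similar to the curve that has curvature $\sqrt{\sin s}$ at turning angle $s\in[0,t]$, for some $t\in(0,\pi)$. In the frame of its initial tangent this curve has the chord $(2\sqrt{\sin t},S(t))$, where $S(t):=\int_0^t\sqrt{\sin s}\dd s$.

Following \cite{Miura}, consider the angle $\omega>0$ between the chord and the final tangent. Let $k$ be the product of the chord length and the final curvature. Then
\[
\omega(t)=t-\frac\pi2+\arctan\frac{2\sqrt{\sin t}}{S},\qquad k(t)^2=4\sin^2t+S^2\sin t .
\]
Both functions are analytic on $(0,\pi)$. At both ends $k\to0$. Moreover $\omega\to0$ as $t\to0$, and $\omega\to\pi/2$ from above as $t\to\pi$. We have
\[
\frac{(k^2)'}{S\sin^{3/2}t}=2+\frac{8\cos t}{S\sqrt{\sin t}}+\frac{S\cos t}{\sin^{3/2}t}.
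\]
This is positive on $(0,\pi/2]$. On $(\pi/2,\pi)$ both fractions are negative with increasing modulus. For the first one, the logarithmic derivative is $|\tan t|+\frac12|\cot t|-\sqrt{\sin t}/S\ge\sqrt2-1$, since $S>1$. So $k$ first increases and then decreases.

Let the tip have abscissa $x_0$. Let $r_1,r_2$ be its distances and $\gamma_1,\gamma_2$ its elevation angles, seen from $(0,0)$ and $(1,0)$. A piece of type (I) is determined by $n$ and $t$. With $\vartheta=\gamma_1-\omega(t)$,
\[
b=x_0+r_1\big(G(\tan\vartheta)+c+nc_0\big)\sqrt{\cos\vartheta}\big/k(t).
\]
The right side is analytic and larger than $x_0$ on $\{t:|\vartheta|<\pi/2\}$. At the left end of each component it tends to $\infty$ or to $x_0$. So it takes each value at most countably often.

Type (III) consists of two such curves with turning angles $t_1+t_2<\pi$, where
\[
k(t_1)/r_1=k(t_2)/r_2,\qquad\omega(t_1)+\omega(t_2)=\gamma_1+\gamma_2 .
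\]
By symmetry it suffices to count solutions with $t_1<\pi/2$. The first equation makes $t_1$ an analytic function of $t_2$ on $\{r_1k(t_2)<r_2k(\pi/2)\}$. Each component of this set has $0$ or $\pi$ as an end. There $\omega(t_1)+\omega(t_2)$ tends to $0$ or $\pi/2$ strictly from above. So it is not constant, and there are at most countably many solutions.
\end{proof}

\begin{proof}[Proof of (b)]
We show that none of the three types occurs. On a left arc $(0,a)$, let $x_1$ be the last point of the support of $\mu$. On $(x_1,a)$ the profile decreases affinely to $-c$. As $G^{-1}$ is odd, $\psi(a)\le u(a-)<u(x_1)=\psi(x_1)$. So the arc passes over the top of $\psi$, and so does a graph of type (III). In both cases $\alpha>0$, and the highest point $z(0)=(x_*,y_*)$ has $y_*/x_*\ge4/c_0$.

By \eqref{z}, $y_*/x_*$ is the mean of $p$ on $(0,\alpha)$ for the weight $G'K^{-1/2}$. By concavity, $(\alpha-p)/K(p)$ is nonincreasing. Chebyshev's inequality bounds the mean by the one for the weight $G'(p)(\alpha-p)^{-1/2}$. The latter is strictly increasing in $\alpha$ by \cite[Appendix B]{Mu21}, and its limit is $\int_0^\infty pG'\big/\int_0^\infty G'=4/c_0$. This is a contradiction. Right arcs are excluded by reflection.
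\end{proof}

\begin{proof}[Proof of (c)]
We use the following fact. Let $\mathcal M\subset\R^{2m+1}$ be open and connected, and let $\mathbf z:\mathcal M\to\R^{2m}$ and $g:\mathcal M\to\R$ be analytic, with $g\not\equiv0$. Then almost every fiber of $\mathbf z$ meets $\{g=0\}$ in a countable set. Indeed, $\{g=0\}$ is covered by the hypersurfaces $\{\partial^\nu g=0,\ \nabla\partial^\nu g\ne0\}$, and Sard's theorem applies on each of them.

We let $\mathbf z$ be the list of the points $z(q_j)$. By Fubini's theorem it suffices to treat each type for fixed $n$ and a fixed selection of vertices. The parameters of an arc are $\alpha>q_1>\dots>q_m$ and the values $K(q_j)>0$; concavity is not imposed. The integrals \eqref{z} are analytic in these parameters, as one sees by rescaling each bounded interval of integration to $[0,1]$.

In type (II) the two arcs, which start from $(0,0)$ and $(1,0)$, share the value $P$. With $m$ kinks in total there are $2m+1$ parameters. We let $g$ be the total width minus $1$, which varies when $K$ is scaled.

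In type (III) there is the additional parameter $u'(1)$, where $K$ vanishes. We remove one parameter by scaling $K$ so that the width is $1$. We take $g=u(1)$, which is positive if $u'(1)>0$.

In type (I) we take $g=\det D(\mathbf z,b)$. Points with $g\ne0$ are isolated in their fiber of $(\mathbf z,b)$, so the fact gives countability for all $b$ at once. It remains to prove $g\not\equiv0$. By the rank theorem it suffices to show that $(\mathbf z,b)$ is injective on a nonempty open set. We take the set where $\alpha-q_1<1$ and $K'$ strictly decreases at each $q_j$.

Let $K,\tilde K$ in this set have the same image, with $\tilde\alpha\le\alpha$. Let $U(q)$ be the maximum of $y-qx$ on the first arc. Then $U(q)=0$ for $q\ge\alpha$, and
\[
U(q)=\int_q^\alpha(p-q)G'K^{-1/2}\dd p\qquad(q<\alpha).
\]
Put $\varphi=U-\tilde U$ and $D=K-\tilde K$. Both arcs pass through the points of $\mathbf z$. So $\varphi\le0$ at the kinks of $K$ and $\varphi\ge0$ at those of $\tilde K$, which means $\varphi D''\ge0$. On $(-\infty,\tilde\alpha)$ the function $Q=D\varphi'-D'\varphi$ therefore satisfies
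\[
Q'\le D\varphi''=G'\,(K-\tilde K)(K^{-1/2}-\tilde K^{-1/2})\le0 .
\]
Since $b=\tilde b$, we have $Q(-\infty)=nc_0(P-\tilde P)(P^{-1/2}-\tilde P^{-1/2})\le0$. Hence $Q(q)\ge0$ implies $D=0$ on $(-\infty,q]$.

If $\alpha=\tilde\alpha$, then $Q(\alpha)=0$, and so $K=\tilde K$. Otherwise $\varphi>0$ on $[\tilde\alpha,\alpha)$, and the largest zero $q<\alpha$ of $\varphi$ lies in $[q_1,\tilde\alpha)$. As $K$ is affine on $[q,\alpha]$ and $\tilde K$ is concave,
\[
\frac{T(\alpha-q)}{K(q)^{1/2}}=U(q)=\tilde U(q)\le\frac{T(\tilde\alpha-q)}{\tilde K(q)^{1/2}},\qquad T(\ell):=\ell^2\int_0^1\frac{s\,G'(q+s\ell)}{\sqrt{1-s}}\dd s .
\]
The function $T$ is strictly increasing on $(0,1]$, because $|G''|\le\frac54G'$. Thus $D(q)>0$. But $Q(q)=D(q)\varphi'(q)\ge0$ forces $D(q)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (d)]
Let $\mathcal D_n$ be the set of obstacles that admit a compact connected set $\Sigma$ of critical points with three properties: $\E(u)+\|u\|\le n$ on $\Sigma$; all break points lie in a set $B$ of at most $n$ points; and the profiles have uniform diameter at least $1/n$. The union of the $\mathcal D_n$ is the set of nonrigid obstacles. By (c) its complement is dense. So it suffices to show that $\mathcal D_n$ is closed.

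Lemmas \ref{cpt} and \ref{break} hold, with the same proofs, when the obstacles vary and converge uniformly under Assumption \ref{ass}. Let $\psi_j\in\mathcal D_n$ converge to $\psi$. Along a subsequence, $\Sigma_j\to\Sigma$ and $B_j\to B$ in the Hausdorff sense. Then $\Sigma$ is compact and connected, and consists of critical points for $\psi$. Its break points lie in $B$ by Lemma \ref{break}. The diameter bound persists by Lemma \ref{basic}(b). Thus $\psi\in\mathcal D_n$.
\end{proof}

\section{Convergence Behavior}

\begin{proof}[Proof of Theorem \ref{sub}]
Sample the flow with $\theta=1$, and take $N=N_0$. Each $u_k$ has at most $C$ walls with nonempty core, and its variation outside them is at most $C$. For large $k$, every wall that is not closed has height at most some constant $C_2$. This follows from \eqref{asy} if $\min_Ww_k>\delta_0$, and from Lemma \ref{wall}(b) otherwise.

Suppose that $(u_k)$ is unbounded in $L^\infty$. Let $q\ge1$ be the largest number such that, along some subsequence, $u_k$ has $q$ walls whose heights tend to infinity. By maximality there is $R_0\ge C_2$ such that, for all large $k$, at most $q$ walls of $u_k$ are higher than $R_0$.

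Suppose that $k$ is large and $u_k$ has $q$ such walls $W_1<\dots<W_q$. They are closed. Let $y_k^i$ be the mean of $u_k$ on the block between $W_i$ and $W_{i+1}$, and put $y_k^0=y_k^q=0$. The variation of $u_k$ outside the $W_i$ is bounded, and by \eqref{flank} so is its variation on their flanks. Hence there is $R$, independent of $k$, that bounds the oscillation on each block and satisfies
\begin{equation}\label{height}
\big|h(W_i)-|y_k^i-y_k^{i-1}|\big|\le R,\qquad\|u_k\|_\infty\le\max_i|y_k^i|+R .
\end{equation}

Given $L$, choose a large $k_0$ at which $q$ walls are higher than $L$. Follow their successors as long as all of them are higher than $R_0$. At a contact step, \eqref{contact} gives $y_k^i\le\max\psi+R+1$. Since $\sum_{k\ge k_0}M_k$ is small, Lemma \ref{step}(c) yields
\[
y_{k_0}^i-1\le y_k^i\le\max\{y_{k_0}^i,\ \max\psi+R+1\}+1 .
\]
As $y_{k_0}^i\ge\min\psi$, we get $|y_k^i-y_{k_0}^i|\le C_3$, with $C_3$ independent of $L$ and $k_0$. By \eqref{height} and Lemma \ref{step}(a), the next successors have height at least $L-2C_3-2R-C$. For large $L$ this exceeds $R_0$. So the walls can be followed forever, and \eqref{height} bounds $(u_k)$. This is a contradiction.

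By Lemmas \ref{sample} and \ref{basic}(a), the flow is bounded in $BV$ and has the same $L^2$-limit points as $(u_k)$. By Lemma \ref{cpt}(c), these are critical points of energy $\lim\phi$. Finally, $\E(u(t))\le\phi(t)$ turns weak $W^{1,2}$-convergence of the profiles into strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
In view of Section \ref{rigid}, it remains to prove convergence for rigid $\psi$. By Theorem \ref{sub} it suffices that $(u_k)$ converges in $L^2$. The energy bounds the number of break points. So we can choose a limit point $\bar u$ whose set $B$ of break points has maximal cardinality. Choose $N$ and $r$ such that Lemma \ref{break} holds with radius $3r$ for all $\zeta\in B$.

Suppose that $u_k\not\to\bar u$. After decreasing $r$, we find $k_n\to\infty$ with $u_{k_n}\to\bar u$, and a first index $l_n>k_n$ with $\|u_{l_n}-\bar u\|>r$. Along a subsequence, the sets $\{u_k:k_n\le k\le l_n\}$ converge in the Hausdorff sense to a compact set $\Sigma$ of limit points. Since $\|u_{k+1}-u_k\|\to0$, the set $\Sigma$ is connected. It contains $\bar u$ and a point at distance $r$ from $\bar u$. Below, $k$ ranges over $[k_n,l_n]$, and $o(1)$ is uniform in $k$ as $n\to\infty$.

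\emph{Step 1: the profile is constant on $\Sigma$.} Each $\zeta\in B$ lies in the core of a closed wall of $u_k$, and these walls are successors of one another. Their feet at $k=k_n$ tend to $\zeta$. By Lemma \ref{step}(b) they move by at most $C\sum_{k\ge k_n}M_k=o(1)$. Hence $\zeta$ is a vertical point of every $u\in\Sigma$, and it is a break point by Lemma \ref{break}. By maximality, $u$ has no other break points. Rigidity shows that $u$ has the same profile as $\bar u$.

Consequently $u-\bar u$ is constant between consecutive points of $B$, and vanishes outside the convex hull of $B$.

\emph{Step 2: these constants vanish.} Let $\zeta<\zeta'$ be consecutive in $B$, and let $\bar y$ be the mean of $\bar u$ on $(\zeta,\zeta')$. The mean $y_k$ on the corresponding block differs by $o(1)$ from the mean of $u_k$ on $(\zeta,\zeta')$. Lemma \ref{step}(c) gives $y_k\ge\bar y-o(1)$.

Let $u\in\Sigma$ be a limit of functions $u_k$ at contact steps. By \eqref{contact}, $u$ touches $\psi$ in $(\zeta,\zeta')$. There $u=\bar u+s$ and $\bar u\ge\psi$, so $s\le0$. Thus $y_k\le\bar y+o(1)$ at all contact steps. Summing Lemma \ref{step}(c) from the last contact step, or from $k_n$, we get $y_k\le\bar y+o(1)$ for all $k$.

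So every $u\in\Sigma$ has mean $\bar y$ on $(\zeta,\zeta')$. Therefore $\Sigma=\{\bar u\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{touch}]
(a) A limit point of $(u_k)$ has energy less than $c_0^2$, so it has no arch. By Proposition \ref{shape} it has $\mu\ne0$. By Lemma \ref{cpt}, $\mu_k\ne0$ for infinitely many $k$.

(b) Take $E_0=c_0^2+1$ and $\theta\le1$. Suppose $u\in\RR$ has $\E(u)\le c_0^2+\theta$ and $\sup u\ge L$. Then $v$ takes a value at least $G(L)$ and later a value at most $-G(L)$, so $\E(u)\ge4G(L)^2$. As $\theta\to0$ and $L\to\infty$, equality in Cauchy--Schwarz forces $v\to c-c_0x$ uniformly. So for small $\theta$ and large $L$, exactly two walls have a nonempty core, and they contain $0$ and $1$. Outside them $u\ge\sup u-C$. In particular $\Gamma(u)=\emptyset$, and both walls are higher than $C_2$.

Suppose that $T:=\inf\{t:\sup u(t)<2L\}$ is finite. By \eqref{edi} and Lemma \ref{basic}(a), $\sup u(t)\ge L$ on $[0,T+1]$ if $L$ is large. So \eqref{edi} gives
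\[
\theta+\int_0^{T+1}\|\dot u\|^2\dd t\le3\theta+2\big(c_0^2-4G(L)^2\big)=:\epsilon,
\]
which is as small as we wish. Sample the flow with this $\theta$. The indices with $s_k\le T$ satisfy $s_{k+1}\le s_k+1$, and their $m_k$ sum to at most $\epsilon$. By Lemma \ref{step}(c), the mean $y_k$ between the two walls changes by at most $C\epsilon$ over these indices. Lemma \ref{basic}(a) then gives $\sup u(t)\ge3L-C>2L$ on $[0,T+1]$, a contradiction.

Hence $T=\infty$, there is no contact, and $y_k$ converges. Each limit point has $\mu=0$ and consists of one arch. Its height $h\ge2L-C>0$ is determined by $\lim y_k$.

To find admissible data, compare \cite[Lemma 2.4]{DD}, let $v$ be odd about $1/2$, equal to $G(3L/\ell)$ on $[0,\ell]$ and affine on $[\ell,1-\ell]$. Then $u_0=\int_0^xG^{-1}(v)$ lies in $C_\psi$ if $3L\ge\Lambda$. It has $\max u_0\ge3L$ and $\E(u_0)\le c_0^2/(1-2\ell)$, and $\ell$ can be taken arbitrarily small.
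\end{proof}

\section{Open problems and perspectives}

\begin{problem}[All obstacles]
Does every weak flow converge when $\psi$ is not rigid? Our proof leaves only one alternative, namely a drift through critical points that have the same break points but different concave arcs. We also do not know whether Theorem \ref{sub} holds at large energy for merely continuous obstacles, which can touch a vertical point.
\end{problem}

\begin{problem}[Uniqueness and rates]
We do not claim that a weak flow is unique once it has vertical points; Theorems \ref{sub} and \ref{conv} apply to each of them. It would be interesting to find a selection principle, and to determine the rate of convergence in Proposition \ref{touch}(b).
\end{problem}

\end{document}
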